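\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\her}{her}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ip}[2]{\left\langle #1 , #2\right\rangle}

\begin{document}

\title[The second anti-blocker theorem]
{A short proof of the second anti-blocker theorem for non-commutative convex corners}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Boreland, Todorov and Winter that every convex corner of positive semi-definite matrices equals its second anti-blocker. The proof is one application of the separating hyperplane theorem in a suitable subspace. It covers unbounded corners, and corners with empty interior, without a case distinction. The same argument describes the convex corner generated by an arbitrary set, and shows directly that the fractional chromatic and fractional clique numbers of a non-commutative graph agree.
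\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Anti-blocking was introduced by Fulkerson \cite{fulk} as a geometric form of the duality between packing and covering. Its natural domain is the class of \emph{convex corners} in $\bb{R}^d$, which includes the vertex packing polytope and the theta body of a graph \cite{gls}. The basic fact about these sets is that each of them is the anti-blocker of its anti-blocker (see \cite{knuth}).

In zero-error quantum information theory, graphs are replaced by operator systems in the matrix algebra $M_d$ \cite{dsw}. Boreland, Todorov and Winter defined the corresponding convex corners in \cite{BTW1}. In \cite[Theorem 4.5]{BTW2} they proved the \emph{second anti-blocker theorem}: a non-empty set $\cl A$ of positive semi-definite matrices equals its second anti-blocker $\cl A^{\sharp\sharp}$ precisely when it is closed, convex and hereditary. This result underlies their work on non-commutative graph entropy, and was applied to weighted theta functions by Stahlke \cite{stahlke}.

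The content of the theorem is that a positive matrix $T$ outside $\cl A$ can be strictly separated from $\cl A$ by a \emph{positive} functional. For bounded $\cl A$, it suffices to separate $T$ from the closed set $\cl A - M_d^+$. In general this set is not closed (Example \ref{e_notclosed}), and we know of three earlier arguments that reach the full statement.

The proof in \cite{BTW2} first determines the support of $\cl A$. At each boundary point of maximal rank it constructs a sequence of separating functionals, bounds their eigenvalues, and shows that a cluster point is positive. An analysis of four cases then expresses $\cl A$ as an intersection of special corners, whose reflexivity is checked separately.

The theorem also follows from the Fenchel--Moreau identity on cones of Chen and Xia \cite[Theorem 2.2]{cx}, applied to the function that is $0$ on $\cl A$ and $+\infty$ elsewhere. They pass to the face generated by the domain of the function, and treat in turn the interior of the domain, its closure, the rest of the face and the rest of the cone.

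Finally, the theorem is the finite dimensional case of Haagerup's positive bipolar theorem for von Neumann algebras \cite{haag}, whose proof was simplified by Choi \cite[Theorem 3.1]{choi}. With its infinite dimensional parts removed, this is the shortest earlier proof known to us, and it runs as follows. For $T\in \cl A^{\sharp\sharp}$, the ordinary bipolar theorem, applied to $\cl A - M_d^+$, gives a possibly unbounded sequence $A_n\in\cl A$ with $T\leq A_n + \frac{1}{n}I$. The functions $f_\delta(s) = s/(1+\delta s)$ are operator monotone, from which one derives $f_\delta(T)\leq f_\delta(A_n) + \frac1n I$. The truncations $f_\delta(A_n)$ form a bounded sequence in $\cl A$, and a convergent subsequence shows that $f_\delta(T)\in\cl A$. One then lets $\delta\to 0$.

In all three arguments, the main work comes after separation and involves approximating sequences. In this note we arrange the separation so that it gives the required functional at once (Lemma \ref{l_main}). We work on the joint support of $\cl A$ \emph{and} $T$, where a non-zero positive functional cannot vanish on both. We ask only for non-strict separation, for which closedness is irrelevant, and we obtain strictness by rescaling $T$. Apart from the textbook separation theorem, the proof uses only the fact that two positive matrices have a non-negative inner product, which vanishes only if their product does. It needs no operator monotonicity, truncation, subsequences or division into cases.

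The individual devices are not new. Separating from a translate of the positive cone is the classical way of obtaining non-negative multipliers \cite{fgh}. Passing to a support is a form of facial reduction \cite{bw}, and is carried out for $\cl A$ alone in \cite{BTW2, cx}. Our contribution is the observation that, once $T$ is included in the support, these two devices make up the whole proof.

Section \ref{s_cc} contains the definitions. In Section \ref{s_refl} we prove the theorem and derive two further consequences of the argument. Section \ref{s_ex} gives examples explaining the choices made in the proof, which does not depend on them.

\subsection{Notation}

We write $M_d^h$ and $M_d^+$ for the Hermitian and the positive (that is, positive semi-definite) complex $d\times d$ matrices, and $X\leq Y$ if $Y - X\in M_d^+$. Vectors in $\bb{C}^d$ are columns, and $e_1,\dots,e_d$ is the standard basis. The real vector space $M_d^h$ carries the inner product $\ip{X}{Y} = \Tr(XY)$. If $X,Y\in M_d^+$, then $\ip{X}{Y}$ is the square of the Hilbert--Schmidt norm of $X^{1/2}Y^{1/2}$. Hence
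\begin{equation}\label{eq_tr}
\ip{X}{Y}\geq 0, \ \mbox{ with equality only if } XY = 0 \qquad (X,Y\in M_d^+).
\end{equation}

\section{Convex corners and their anti-blockers}\label{s_cc}

We follow the terminology of \cite{BTW1, BTW2}.

\begin{definition}
Let $\cl A\subseteq M_d^+$ be non-empty. Its \emph{hereditary cover} and its \emph{anti-blocker} are, respectively,
\begin{align*}
\her(\cl A) &= \{T\in M_d^+ : T\leq A \mbox{ for some } A\in \cl A\},\\
\cl A^\sharp &= \{N\in M_d^+ : \ip{N}{A}\leq 1 \mbox{ for all } A\in\cl A\}.
\end{align*}
The set $\cl A$ is \emph{hereditary} if $\her(\cl A) = \cl A$, a \emph{convex corner} if it is closed, convex and hereditary, and \emph{reflexive} if $\cl A^{\sharp\sharp} = \cl A$.
\end{definition}

A convex corner need not be bounded, and may have empty interior.

\begin{remark}\label{r_easy}
For every non-empty $\cl A\subseteq M_d^+$, the set $\cl A^\sharp$ is a convex corner: it contains $0$, it is an intersection of $M_d^+$ with closed half-spaces, and it is hereditary by \eqref{eq_tr}. The inclusion $\cl A\subseteq\cl A^{\sharp\sharp}$ holds by definition.
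\end{remark}

The only result quoted in our proofs is the separating hyperplane theorem (see \cite[Theorem 11.3]{rock}). The sets in it are not required to be closed or bounded.

\begin{theorem}\label{th_sep}
Let $\cl C_1$ and $\cl C_2$ be disjoint non-empty convex subsets of a finite dimensional real inner product space $\cl V$. Then there exists a non-zero $N\in\cl V$ such that $\ip{N}{X}\leq \ip{N}{Y}$ for all $X\in\cl C_1$ and $Y\in\cl C_2$.
\end{theorem}

\section{Reflexivity of convex corners}\label{s_refl}

\subsection{Proof of the second anti-blocker theorem}

\begin{lemma}\label{l_main}
Let $\cl A\subseteq M_d^+$ be non-empty and convex, and let $T\in M_d^+$. If $T\notin\her(\cl A)$, then there exists $N\in\cl A^\sharp$ with $\ip{N}{T} = 1$.
\end{lemma}

\begin{proof}
Let $H\subseteq\bb{C}^d$ be the span of the ranges of the matrices in $\cl A\cup\{T\}$. Let $\cl V$ be the space of Hermitian matrices that have range in $H$ or, equivalently, vanish on $H^\perp$. The convex subsets $\cl A$ and $\{Y\in\cl V : Y\geq T\}$ of $\cl V$ are disjoint, so Theorem \ref{th_sep} gives a non-zero $N\in\cl V$ with
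$$\ip{N}{A}\leq \ip{N}{T + vv^*} = \ip{N}{T} + v^*Nv, \qquad A\in\cl A,\ v\in H.$$
Scaling $v$ shows that $v^*Nv\geq 0$ for all $v\in H$; since $N$ vanishes on $H^\perp$, it is positive. Taking $v = 0$, we obtain
$$0\leq \ip{N}{A}\leq\ip{N}{T}, \qquad A\in\cl A.$$
If $\ip{N}{T} = 0$, then \eqref{eq_tr} gives $NX = 0$ for all $X\in\cl A\cup\{T\}$. Thus $N$ vanishes on $H$ as well as on $H^\perp$, contradicting $N\neq 0$. Hence $\ip{N}{T} > 0$, and $N/\ip{N}{T}$ is the required matrix.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{BTW2}}]\label{th_main}
For a non-empty set $\cl A\subseteq M_d^+$, we have $\cl A^{\sharp\sharp} = \cl A$ if and only if $\cl A$ is a convex corner.
\end{theorem}

\begin{proof}
By Remark \ref{r_easy}, it is enough to show that $\cl A^{\sharp\sharp}\subseteq\cl A$ when $\cl A$ is a convex corner. Let $T\in\cl A^{\sharp\sharp}$ and $0<t<1$. Every $N\in\cl A^\sharp$ satisfies $\ip{N}{tT}\leq t<1$, so $tT\in\her(\cl A) = \cl A$ by Lemma \ref{l_main}. Since $\cl A$ is closed, $T\in\cl A$.
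\end{proof}

\subsection{Consequences of the proof}

Lemma \ref{l_main} does not assume that $\cl A$ is closed, and so it applies directly to convex hulls. For a non-empty set $\cl G\subseteq M_d^+$, let ${\rm C}(\cl G)$ be the smallest convex corner containing $\cl G$. It is shown in \cite{BTW2} that ${\rm C}(\cl G) = \cl G^{\sharp\sharp}$, and that this set equals $\her(\overline{\conv}(\cl G))$ when $\cl G$ is bounded. The following description holds for every $\cl G$.

\begin{cor}\label{c_gen}
If $\cl G\subseteq M_d^+$ is non-empty, then
$${\rm C}(\cl G) = \cl G^{\sharp\sharp} = \{T\in M_d^+ : tT\in\her(\conv(\cl G)) \mbox{ for all } 0<t<1\}.$$
\end{cor}

\begin{proof}
Denote the set on the right by $\cl B$. Since $\conv(\cl G)^\sharp = \cl G^\sharp$, Lemma \ref{l_main} gives $\cl G^{\sharp\sharp}\subseteq\cl B$, as in the proof of Theorem \ref{th_main}. Since ${\rm C}(\cl G)$ is convex, hereditary and closed, $\cl B\subseteq {\rm C}(\cl G)$. Finally, ${\rm C}(\cl G)\subseteq\cl G^{\sharp\sharp}$ by Remark \ref{r_easy}.
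\end{proof}

In particular, a non-empty convex hereditary subset of $M_d^+$ is closed as soon as its intersection with every ray from the origin is closed.

The lemma also gives the duality between fractional covering and packing. We use the convention $\inf\emptyset = \infty$.

\begin{cor}\label{c_dual}
If $\cl G\subseteq M_d^+$ is non-empty and $W\in M_d^+$, then
$$\inf\left\{\sum_{i=1}^k\lambda_i : k\in\bb{N},\ \lambda_i>0,\ G_i\in\cl G,\ \sum_{i=1}^k\lambda_iG_i\geq W\right\} = \sup_{N\in\cl G^\sharp}\ip{N}{W}.$$
\end{cor}

\begin{proof}
Let $m$ be the infimum and $s$ the supremum. If $\sum_i\lambda_iG_i\geq W$ and $N\in\cl G^\sharp$, then $0\leq\ip{N}{W}\leq\sum_i\lambda_i$ by \eqref{eq_tr}; thus $0\leq s\leq m$. If $0<\mu<m$, then $W/\mu\notin\her(\conv(\cl G))$, and Lemma \ref{l_main} gives $N\in\cl G^\sharp$ with $\ip{N}{W} = \mu$. Hence $s\geq m$.
\end{proof}

\begin{remark}
Let $\cl S\subseteq M_d$ be a non-commutative graph, that is, a self-adjoint subspace containing $I$. Take $W = I$, and let $\cl G$ be the set of projections $P$ for which the elements of $P\cl SP$ commute. The two sides of Corollary \ref{c_dual} are then, by definition, the fractional chromatic number $\chi_{\rm f}(\cl S)$ and the fractional clique number $\omega_{\rm f}(\cl S)$. We thus recover the identity $\chi_{\rm f}(\cl S) = \omega_{\rm f}(\cl S)$ of \cite[Theorem 9.4]{BTW2}, without using the closedness of $\cl G$ or Carath\'eodory's theorem.
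\end{remark}

\section{Examples}\label{s_ex}

The first example shows the obstacle that non-strict separation avoids.

\begin{example}\label{e_notclosed}
Consider the convex corner $\cl A = \{se_1e_1^* : s\geq 0\}$ in $M_2$. For $\epsilon\geq 0$, let $X_\epsilon = e_1e_2^* + e_2e_1^* - \epsilon e_2e_2^*$. For $s\geq 0$, the matrix
$$se_1e_1^* - X_\epsilon = \begin{pmatrix} s & -1\\ -1 & \epsilon\end{pmatrix}$$
is positive exactly when $s\epsilon\geq 1$. Thus $\cl A - M_2^+$ contains $X_\epsilon$ for every $\epsilon>0$, but does not contain $X_0$, and so it is not closed.
\end{example}

The second shows why we separate inside $\cl V$.

\begin{example}
Let $\cl A = \{se_1e_1^* : 0\leq s\leq 1\}$ and $T = 2e_1e_1^*$. In the full space $M_2^h$, the matrix $N = e_2e_2^*$ satisfies the conclusion of Theorem \ref{th_sep} for the sets $\cl A$ and $T + M_2^+$. However, $\ip{N}{T} = 0$, so $N$ cannot be normalised. The restriction to $\cl V$ excludes such functionals.
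\end{example}

The last example shows that Theorem \ref{th_main} is not a fact about arbitrary cones, although Theorem \ref{th_sep} is available for all of them.

\begin{example}
Let $K$ be a closed convex cone in a Euclidean space, with dual cone $K^*$. Order the space by $K$, and form anti-blockers alternately in $K^*$ and in $K$. A face $F$ of $K$ is closed, convex and hereditary, and its anti-blocker is $K^*\cap F^\perp$. Its second anti-blocker is therefore the smallest exposed face containing $F$, which can be larger than $F$ (see \cite[Example 1]{pataki}). The property of $M_d^+$ used in Lemma \ref{l_main} is that an element of $\cl V$ which is non-negative as a functional on $\cl V\cap M_d^+$ is non-negative on all of $M_d^+$; compare hypothesis (H2) in \cite{cx}.
\end{example}

\end{document}
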